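\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\iot}{\iint_{\Omega_T}}
\newcommand{\nas}{\nabla_s}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{C}_V}
\newcommand{\on}{^{(n)}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
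\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Phase transitions and two-phase flow in porous media\\ with general capillary hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global weak solutions are constructed for two porous media systems in which the pressure-saturation law is a purely rate-independent Preisach operator. The first is the full thermomechanical model of freezing and melting in a visco-elasto-plastic solid, with permeability depending on saturation, ice content, and temperature. The operator needs no reversible part, no convexity, and no lower bound on its density. The second is incompressible two-phase flow, including mobilities that vanish with the phases. Both results follow from a compactness criterion for hysteresis that uses no bound on the time derivative of the pressure.
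\end{abstract}

\section*{Introduction}

When water freezes in the pores of concrete or soil, it expands, loads the skeleton, and pushes the remaining liquid through the material. Krej\v c\'{\i}, Rocca, and Sprekels \cite{krs} described this process by a thermodynamically consistent system for the pressure, displacement, temperature, and liquid fraction. Gavioli and Krej\v c\'{\i} \cite{gk} proved its global solvability with shear stresses, plasticity, and capillary hysteresis included. Their proof passes through a bound for the time derivative of the pressure and needs three structural assumptions. The saturation contains a reversible part with positive and slowly decaying slope. The permeability depends on the pressure rather than on the saturation. The phase relaxation time grows with the temperature and the volume strain.

The first two assumptions reflect an obstacle that exists already in a rigid isothermal medium. A hysteresis operator reacts to arbitrarily short peaks of its input, while the energy estimate only controls time integrals of the pressure. The usual estimate for the time derivative breaks down if scanning curves have zero slope, and also if the permeability depends on the hysteretic saturation. Bagagiolo and Visintin \cite{bv1,bv2} therefore added a rate-dependent term or a regularization in time; see also \cite{mit} and the survey \cite{sch}. El Behi-Gornostaeva \cite{ebg} considered the unregularized equation with a nondegenerate reversible part. The strongest results known to us for degenerate hysteresis are those of Gavioli and Krej\v c\'{\i} \cite{gk1,gk2,gk3}. They concern one pressure in an isothermal medium without shear stresses, and they require a convexifiable operator, a locally uniformly positive density, and compatible initial data. For two mobile fluids, the existence theory without hysteresis goes back to \cite{kl,ad}. With capillary hysteresis, we only know existence results that rely on a rate-dependent term, such as \cite{kors}.

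Here we solve both problems without regularizing the hysteresis law. Theorem \ref{t1} gives a global solution of the full freezing system with none of the three assumptions above. It admits fully saturated zones, nonconvex loops, play-type hysteresis, and merely bounded initial pressure. Theorem \ref{t2} gives a global solution of the two-phase flow equations with rate-independent capillary hysteresis.

The main idea is to test the mass balance on a short interval $(t,t+h)$ by $p-p(t)$. The work $\int(p-p(t))\dd s$ is nonnegative, and it measures how far the pressure $p(t)$ was from the thresholds of the pores that then fill or empty. The sum of these works over a partition is bounded, much as in the time shift estimate of Alt and Luckhaus \cite{al}. Using the symmetry of the dissipation, we show that the sum in fact tends to zero with $h$. It follows that the memory can be reconstructed from finitely many samples of the pressure. This yields strong convergence of the saturation and identifies its limit. The argument uses no maximum principle for the pressure, which is why it applies to systems.

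The models are recalled in Section \ref{mod}. Section \ref{prei} introduces the Preisach operator and proves the compactness criterion, and Section \ref{sta} contains the hypotheses and the main theorems. For the freezing system, we set up a time discretization in Section \ref{disc}, derive the time shift estimates in Section \ref{shift}, and pass to the limit in Section \ref{lim}. Two-phase flow is treated in Section \ref{two}.

\section{The models}\label{mod}

Let $\Omega$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$. In the freezing model the unknowns are the capillary pressure $p$, the displacement $u$, the absolute temperature $\theta$, and the liquid fraction $\chi\in[0,1]$ of the pore water. The saturation is $s=G[p]$, where $G$ is the Preisach operator of Section \ref{prei}, with potential $U_G$ and dissipation rate $|D_G[p]_t|$. We put $\varrho=\chi+\rho^*(1-\chi)$, where $\rho^*\in(0,1)$ is the ratio of the densities of ice and water, and we write $\nas$ for the symmetric gradient. The system is
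\begin{align}
\big(\varrho\,(s+\dive u)\big)_t&=\dive\big(k(x,s,\chi,\theta)(\nabla p+b)\big),\label{e1}\\
-\dive(\BB\nas u_t+P[\nas u])&=g-\nabla\big(\varrho p+\beta(\theta-\theta_c)\big),\label{e2}\\
\CV(\theta)_t-\dive(\kappa(\theta)\nabla\theta)&=\DD-\theta\Big(\frac{L}{\theta_c}\chi_t+\beta\dive u_t\Big),\label{e3}\\
\gamma\chi_t+\partial I_{[0,1]}(\chi)&\ni(1-\rho^*)\big(p\,(s+\dive u)-U_G[p]\big)+L\Big(\frac{\theta}{\theta_c}-1\Big),\label{e4}
\end{align}
with total dissipation rate
\[
\DD=\BB\nas u_t:\nas u_t+\|D_P[\nas u]_t\|_*+k(\nabla p+b)\cdot(\nabla p+b)+\varrho\,|D_G[p]_t|+\gamma\chi_t^2 .
\]
On $\partial\Omega$, with outer normal $\mathbf n$, we prescribe
\begin{equation}\label{bc}
u=0,\qquad k(\nabla p+b)\cdot\mathbf n=\alpha(p^*-p),\qquad \kappa(\theta)\nabla\theta\cdot\mathbf n=\omega(\theta^*-\theta).
\end{equation}
The initial data are $u^0,\theta^0,\chi^0$, and the initial memory of $G$. This is the system of \cite{krs,gk} with a state-dependent permeability $k$ and a constant gravity vector $b$ in the Darcy law.

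The elastoplastic stress is $P[\varepsilon]=\mathbf A_h\varepsilon+\sigma^p$. Here $\sigma^p$ takes values in a closed convex set $Z\ni0$ of symmetric tensors, starts at the projection of $\varepsilon(0)$ onto $Z$, and satisfies $(\varepsilon_t-\mathbf A_e^{-1}\sigma^p_t):(\sigma^p-z)\ge0$ for all $z\in Z$. Its potential is $U_P[\varepsilon]=\frac12\mathbf A_h\varepsilon:\varepsilon+\frac12\mathbf A_e^{-1}\sigma^p:\sigma^p$. For absolutely continuous inputs with $\varepsilon_1(0)=\varepsilon_2(0)$ we have (see \cite{kb,gk})
\begin{equation}\label{pl}
\begin{gathered}
P[\varepsilon]:\varepsilon_t-U_P[\varepsilon]_t=\|D_P[\varepsilon]_t\|_*\ge0,\qquad |P[\varepsilon]_t|\le C|\varepsilon_t|,\\
|P[\varepsilon_1]-P[\varepsilon_2]|(t)\le C\int_0^t|(\varepsilon_1-\varepsilon_2)_t|\dd t'.
\end{gathered}
\end{equation}

The second model describes two incompressible fluids, say water and oil, in a rigid medium with porosity $\Phi$ and absolute permeability $k^0$. Their pressures $p_\ww,p_\oo$ and the water saturation $s$ satisfy
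\begin{equation}\label{tp}
\begin{aligned}
\Phi s_t&=\dive\big(\lambda_\ww(s)k^0(\nabla p_\ww+b_\ww)\big),\\
-\Phi s_t&=\dive\big(\lambda_\oo(s)k^0(\nabla p_\oo+b_\oo)\big),
\end{aligned}
\qquad s=G[p],\quad p=p_\ww-p_\oo .
\end{equation}
For $\nu\in\{\ww,\oo\}$ we prescribe $p_\nu=p_\nu^*$ on a part $\Gamma$ of $\partial\Omega$ and zero flux on the rest.

\section{The Preisach operator}\label{prei}

\subsection{Definition}

A point $(r,v)$ of the half-plane $\Pi=[0,\infty)\times\R$ represents a relay, that is, a class of pores which fill when the pressure exceeds $v+r$ and empty when it drops to $v-r$. Let $\Lambda$ be the set of $1$-Lipschitz functions $\xi:[0,\infty)\to\R$, called memory curves. For an interval $K$, let $\Pi_K$ be the set of relays with $[v-r,v+r]\subset K$, and let $Q_K$ be the projection onto the closure of $K$ in $[-\infty,\infty]$.

\begin{hypo}\label{hpsi}
The Preisach measure $\psi$ is a Borel probability measure on $\Pi$ such that $\int r\dd\psi<\infty$ and the graph of each $\xi\in\Lambda$ is $\psi$-null. The initial memory $\xi^0:\Omega\times[0,\infty)\to\R$ is bounded and measurable, and $\xi^0(x,\cdot)\in\Lambda$. We put $p^0=\xi^0(\cdot,0)$ and $w^0=1_{\{v<\xi^0(r)\}}$.
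\end{hypo}

It follows that
\begin{equation}\label{modu}
\varpi(\delta):=\sup_{\xi\in\Lambda}\psi\{|v-\xi(r)|\le\delta\}\to0\quad\text{as }\delta\to0.
\end{equation}
Indeed, a sequence of curves violating \eqref{modu} would meet a fixed compact set. By the Arzel\`a--Ascoli theorem it would have a limit curve, whose graph would have positive measure.

For a sequence of pressures $p_1,p_2,\dots$ we put $\xi_0=\xi^0$ and define the discrete play and the relay states by
\begin{equation}\label{play}
\xi_j(r)=\max\{p_j-r,\min\{\xi_{j-1}(r),p_j+r\}\},\qquad w_j=1_{\{v<\xi_j(r)\}}.
\end{equation}
Thus $w_j=1$ if $p_j>v+r$, $w_j=0$ if $p_j\le v-r$, and $w_j=w_{j-1}$ otherwise. A state $w:\Pi\to\{0,1\}$ is \emph{compatible} with $p$ if $w=1$ for $v+r<p$ and $w=0$ for $v-r>p$. Its saturation and potential are
\[
s(w)=\int w\dd\psi,\qquad U(w)=\int v\,(w-1_{\{v<0\}})\dd\psi\ge0 .
\]
By Hypothesis \ref{hpsi}, $s_j=s(w_j)$ and $U_j=U(w_j)$ depend continuously on $p_j$.

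In a saturated zone the pressure equation is elliptic, so $p$ need not be continuous in time. We therefore use \eqref{play} to extend the Preisach operator to measurable inputs. The norm of $L^1(\Omega_T\times\Pi;\dd x\dd t\dd\psi)$ is denoted by $\|\cdot\|_\psi$.

\begin{defi}\label{dG}
Let $p:\Omega_T\to[-\infty,\infty]$ be measurable. For $h>0$ put $\xi^h(t)=\xi^0$ if $t\le0$, and
\[
\xi^h(t)=\max\{p(t)-r,\min\{\xi^h(t-h),p(t)+r\}\},\qquad w^h(t)=1_{\{v<\xi^h(t)\}}
\]
if $t>0$. If $\|w^h-w\|_\psi\to0$ for some $w$ as $h\to0$, we write $w=W[p]$, $G[p]=s(w)$, and $U_G[p]=U(w)$. If also $\io\int r\Var_t w\dd\psi\dd x<\infty$, then $|D_G[p]_t|$ denotes the finite measure $\int r|w_t|\dd\psi$.
\end{defi}

This operator is single-valued and causal, and $W[p]$ is compatible with $p$ almost everywhere. If $p(x,\cdot)$ is continuous and starts at $p^0(x)$, then $\xi^h$ converges uniformly to the output of the usual play \cite{kb}, so $G$ is the classical Preisach operator.

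If $w$ is compatible with $p$, then $w=1_{\{v<0\}}$ for $|v|>|p|+r$. Hence $U(w)\le\Upsilon(|p|)$, where $\Upsilon(y)=\int_{\{|v|\le y+r\}}|v|\dd\psi$. By dominated convergence, $\Upsilon(y)/y\to0$ as $y\to\infty$. If moreover $w'$ is compatible with $p'$, then the distance $d(w,w')=\int(|v|+r)|w-w'|\dd\psi$ satisfies
\[
d(w,w')\le\Upsilon(|p|)+\Upsilon(|p'|)+C,\qquad d(w,w')\le\int(|p|+|p'|+2r)|w-w'|\dd\psi .
\]
Consequently, as long as $p$ and $p'$ stay bounded in $L^2$, the functions $U(w)^2$ and $d(w,w')^2$ are equi-integrable, and
\begin{equation}\label{dconv}
w-w'\to0\ \text{ in }L^1\quad\Longrightarrow\quad d(w,w')\to0\ \text{ in }L^2 .
\end{equation}

\subsection{The stability inequality}

For $\phi\in\R$ and an interval $K$ we define
\begin{align*}
E(\phi;w,w')&=\int\big((v-\phi)(w'-w)+r|w'-w|\big)\dd\psi,\\
E_K(p;w,w')&=\int\big(|Q_K(v+r)-Q_Kp|\,(w'-w)^++|Q_K(v-r)-Q_Kp|\,(w'-w)^-\big)\dd\psi .
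\end{align*}
The function $E$ is $1$-Lipschitz in $\phi$, and $E_K$ increases with $K$. For $K=[c,d]$ we also put $U^K(w)=\int(v-Q_Kv)(w-1_{\{v<c\}})\dd\psi\ge0$.

\begin{lemma}\label{lst}
\begin{itemize}
\item[\rm(i)] The states \eqref{play} satisfy, for all $\phi\in\R$ and $i<j$,
\[
(p_j-\phi)(s_j-s_{j-1})\ge E(\phi;w_{j-1},w_j)\ge E(\phi;w_i,w_j)-E(\phi;w_i,w_{j-1}).
\]
\item[\rm(ii)] Let $w,w'$ be compatible with $p,p'\in\R$. Then $E(p;w,w')=E_\R(p;w,w')$, and for compact $K$,
\[
E(Q_Kp;w,w')\ge E_K(p;w,w')+U^K(w')-U^K(w).
\]
\item[\rm(iii)] For $\delta>0$ we have $\int|w'-w|\dd\psi\le\psi(\Pi\setminus\Pi_K)+2\varpi(\delta)+\delta^{-1}E_K(p;w,w')$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $w_j-w_{j-1}=\pm1$, we have $\pm(p_j-v)\ge r$. This gives the first inequality in (i), and the second is the triangle inequality.

In (ii), the integrand of $E(\phi;w,w')$ equals $v+r-\phi$ where $w'>w$, and $\phi-(v-r)$ where $w'<w$. In the first case $w=0$, so $p\le v+r$. In the second case $w=1$, so $p\ge v-r$. This proves the identity. The inequality follows in the same way, because $Q_K$ and $y\mapsto y-Q_Ky$ are nondecreasing.

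Part (iii) is Chebyshev's inequality, applied in $\Pi_K$ outside the two strips $|v\pm r-Q_Kp|\le\delta$.
\end{proof}

The inequality $E(p;w,w')\ge0$ is the global stability condition of Mielke and Theil \cite{mt} for the Preisach model.

\subsection{A compactness criterion}

\begin{theorem}\label{tc}
Let Hypothesis \ref{hpsi} hold, and let $\OO$ be an open interval with $\psi(\Pi_\OO)=1$. Let $w\on(x,t)$, $t\in\R$, be measurable families of states which are compatible with $p\on(x,t)$ for $t<T$, and let $(p\on,w\on)=(p^0,w^0)$ for $t\le0$. Put
\[
\EE_K\on(h)=\int_{-h}^T\io E_K\big(p\on(t);w\on(t),w\on(t+h)\big)\dd x\dd t .
\]
Assume that there is a measurable $p$ such that, for every compact interval $K\subset\OO$,
\begin{equation}\label{crit}
Q_Kp\on\to Q_Kp\ \text{ in measure on }\Omega_T,\qquad
\lim_{h\to0}\limsup_{n\to\infty}\frac1h\,\EE_K\on(h)=0 .
\end{equation}
Then $W[p]$ exists and $\|w\on-W[p]\|_\psi\to0$.
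\end{theorem}

\begin{proof}
Fix $K$, $\delta>0$, and $h\in(0,T)$. Let $\Pi'$ be the set of relays with $[v-r-3\delta,v+r+3\delta]\subset K$. For $\sigma\in(0,h)$ consider the times $t_i=\sigma+(i-1)h<T$, $i\ge0$, and put $p(t_0)=p^0$. We call $(x,r,v)\in\Omega\times\Pi'$ \emph{good} if the following holds for all these $i$:
\begin{itemize}
\item $|Q_Kp\on(x,t_i)-Q_Kp(x,t_i)|\le\delta$;
\item the integrand of $E_K(p\on(t_i);w\on(t_i),w\on(t_i+h))$ at $(x,r,v)$ is less than $\delta$.
\end{itemize}
We claim that at good points, with $\xi^h$ from Definition \ref{dG},
\begin{equation}\label{sand}
w\on(t_i)=1\ \Rightarrow\ \xi^h(t_i)\ge v-2\delta,\qquad
w\on(t_i)=0\ \Rightarrow\ \xi^h(t_i)\le v+2\delta .
\end{equation}
This is clear for $i=0$. Assume it for $i$, and let $w\on(t_{i+1})=1$. Compatibility gives $p\on(t_{i+1})\ge v-r$, hence $p(t_{i+1})+r\ge v-\delta$. If $w\on(t_i)=1$, then $\xi^h(t_i)\ge v-2\delta$ by induction. If $w\on(t_i)=0$, then the relay has switched up, and the two conditions above give $p(t_i)\ge v+r-2\delta$. So again $\xi^h(t_i)\ge p(t_i)-r\ge v-2\delta$. In both cases
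\[
\xi^h(t_{i+1})\ge\min\{\xi^h(t_i),p(t_{i+1})+r\}\ge v-2\delta .
\]
The second implication is symmetric, and \eqref{sand} follows.

At a good point, therefore, $w\on(t_i)\ne w^h(t_i)$ implies $|v-\xi^h(t_i)|\le2\delta$. As $\sigma$ runs through $(0,h)$, the times $t_i$ cover $(-h,T)$ once. Hence the mean value over $\sigma$ of the measure of the points of $\Omega\times\Pi'$ that are not good is at most
\[
B=\frac1h\big|\{|Q_Kp\on-Q_Kp|>\delta\}\big|+\frac{1}{h\delta}\,\EE_K\on(h).
\]
At most $2T/h$ of the times $t_i$ lie in $(0,T)$, so
\[
\|w\on-w^h\|_\psi\le|\Omega_T|\big(\varpi(2\delta)+\psi(\Pi\setminus\Pi')\big)+2TB .
\]
We let $n\to\infty$, then $h\to0$, and finally $\delta\to0$ and $K\uparrow\OO$. This gives
\[
\lim_{h\to0}\limsup_{n\to\infty}\|w\on-w^h\|_\psi=0 .
\]
Thus $w\on$ and $w^h$ are both Cauchy families, and they have the same limit.
\end{proof}

For positive Preisach densities, the limit input is continuous in time, so the hysteresis law holds in the classical sense.

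\begin{propo}\label{pcont}
In the situation of Theorem \ref{tc}, let $\io\int r\Var_tw\on\dd\psi\dd x$ be bounded. Then $|D_G[p]_t|$ is a finite measure. If moreover $\psi(\Pi_K\cap\{r>0\})>0$ for every nondegenerate interval $K\subset\OO$, then for a.e.\ $x$ the function $Q_\OO p(x,\cdot)$ has a continuous representative $[0,T]\to[-\infty,\infty]$ with initial value $Q_\OO p^0(x)$.
\end{propo}

\begin{proof}
The first claim is the lower semicontinuity of the variation. Put $w=W[p]$. For a.e.\ $x$, every rational interval in $\OO$ contains the thresholds of a relay for which $w(x,\cdot)$ has finite variation and is compatible with $p(x,\cdot)$ a.e. Hence $Q_\OO p(x,\cdot)$ has essential one-sided limits everywhere.

Suppose that these limits differ at some $t_0\in[0,T)$, the left limit at $0$ being $Q_\OO p^0(x)$. Take a nondegenerate compact interval strictly between them, and take $K$ containing it in its interior. For small $h$ and a.e.\ $t\in(t_0-h,t_0)$, the relays over that interval switch between $t$ and $t+h$, and their thresholds stay away from $Q_Kp(x,t)$. Thus
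\[
\liminf_{h\to0}\frac1h\int_{-h}^{T-h}E_K\big(p(t);w(t),w(t+h)\big)\dd t>0
\]
at the point $x$. By \eqref{crit} and Fatou's lemma, applied to countably many $K$, this happens only for a null set of $x$.
\end{proof}

\section{Statement of the problems}\label{sta}

\begin{hypo}\label{h1}
The domain $\Omega\subset\R^3$ is bounded, connected, and of class $C^{1,1}$. Moreover:
\begin{itemize}
\item[\rm(i)] $\mathbf A_e,\mathbf A_h,\BB$ are constant symmetric positive definite tensors, and $\gamma,L,\theta_c>0$, $\beta\in\R$, $b\in\R^3$ are constants.
\item[\rm(ii)] $k$ is a Carath\'eodory function on $\Omega\times[0,1]^2\times(0,\infty)$. Its values are symmetric matrices with eigenvalues in a fixed compact subset of $(0,\infty)$.
\item[\rm(iii)] $\CV(0)=0$, the functions $c_V=\CV'$ and $\kappa$ are continuous, and for some $a,c^\flat,c^\sharp>0$ and all $\theta\ge0$,
\[
c^\flat\le c_V(\theta)\le c^\sharp(1+\theta),\qquad c^\flat(1+\theta)^{1+a}\le\kappa(\theta)\le c^\sharp(1+\theta)^{1+a}.
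\]
\item[\rm(iv)] $\alpha,\omega\in L^\infty(\partial\Omega)$ are nonnegative, $\alpha\not\equiv0$, $g\in L^2(\Omega;\R^3)$, and $p^*\in L^2(\partial\Omega\times(0,T))$.
\item[\rm(v)] $\theta^*$ and $\theta^0$ are measurable, bounded, and not smaller than some $\bar\theta>0$. Finally, $u^0\in W^{1,4}_0(\Omega;\R^3)$, and $\chi^0:\Omega\to[0,1]$ is measurable.
\end{itemize}
\end{hypo}

We abbreviate $L^q(0,T;X(\Omega))$ to $L^q(X)$, and $|\cdot|_q$ is the norm of $L^q(\Omega)$.

\begin{theorem}\label{t1}
Let Hypotheses \ref{hpsi} and \ref{h1} hold. Then Problem \eqref{e1}--\eqref{bc} has a solution with the given initial data such that
\begin{itemize}
\item $p\in L^2(H^1)$, $s=G[p]$ in the sense of Definition \ref{dG}, and $|D_G[p]_t|$ is a finite measure;
\item $u_t\in L^2(W^{1,4}_0)$ and $\chi_t\in L^2(\Omega_T)$;
\item $\theta\in L^\infty(L^1)\cap L^2(H^1)$, $\operatorname{ess\,inf}\theta>0$, and $\kappa(\theta)\nabla\theta\in L^1(\Omega_T)$.
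\end{itemize}
Inclusion \eqref{e4} holds a.e., and \eqref{e2} holds in $H^{-1}(\Omega)$ for a.e.\ $t$. Equations \eqref{e1} and \eqref{e3}, with their initial and boundary conditions, hold weakly for all test functions in $C^1(\overline{\Omega_T})$ that vanish near $t=T$.
\end{theorem}

\begin{hypo}\label{h2}
The domain $\Omega\subset\R^N$ is bounded, connected, and Lipschitz. The closed set $\Gamma\subset\partial\Omega$ has positive surface measure, and $\overline\Omega\setminus\Gamma$ is regular in the sense of Gr\"oger \cite{gr}. The porosity $\Phi(x)$ and the symmetric matrix $k^0(x)$ are measurable, bounded, and uniformly positive. For $\nu\in\{\ww,\oo\}$ we have $b_\nu\in\R^N$, $p_\nu^*\in C^1(\overline{\Omega_T})$, and $0\le\lambda_\nu\in C[0,1]$. With $p^*=p_\ww^*-p_\oo^*$, one of the following conditions holds.
\begin{itemize}
\item[\rm(a)] Both $\lambda_\ww$ and $\lambda_\oo$ are positive. In this case we put $\OO=\R$.
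\item[\rm(b)] $\lambda_\ww$ vanishes exactly at $0$, and $\lambda_\oo$ exactly at $1$. There is an open interval $\OO$ containing $0$ and the range of $p^*$ such that $\psi(\Pi_\OO)=1$ and $\psi(\Pi_K)>0$ for every nondegenerate interval $K\subset\OO$.
\end{itemize}
\end{hypo}

The condition $0\in\OO$ only fixes the origin of the pressure scale. In case (b), the pressure of an absent phase is not controlled. We therefore describe the solution by $\bar p=\max\{p_\ww,p_\oo\}$ and $p$. For $K=[c,d]\subset\OO$ containing $0$ and the range of $p^*$, we put
\begin{equation}\label{pK}
p_\ww^K=\bar p-(Q_Kp)^-,\qquad p_\oo^K=\bar p-(Q_Kp)^+ .
\end{equation}
Then $p_\ww^K-p_\oo^K=Q_Kp$. Moreover, $p_\ww^K=p_\ww$ where $p\ge c$, and $p_\oo^K=p_\oo$ where $p\le d$. We define $\nabla p_\ww=\nabla p_\ww^K$ on $\{p>c\}$ and $\nabla p_\oo=\nabla p_\oo^K$ on $\{p<d\}$. This determines $\nabla p_\nu$ wherever $\lambda_\nu(s)\ne0$, and the flux is zero elsewhere. Let $V$ be the space of functions in $H^1(\Omega)$ that vanish on $\Gamma$.

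\begin{theorem}\label{t2}
Let Hypotheses \ref{hpsi} and \ref{h2} hold. Then there exist $\bar p\in L^2(H^1)$ and a measurable $p:\Omega_T\to\overline\OO\subset[-\infty,\infty]$ with the following properties. The saturation $s=G[p]$ is defined, and $|D_G[p]_t|$ is a finite measure. For all $K$ as above we have $p_\nu^K-p_\nu^*\in L^2(0,T;V)$, and $\lambda_\nu(s)^{1/2}\nabla p_\nu\in L^2(\Omega_T)$. Finally, \eqref{tp} holds in the form
\begin{equation}\label{tpw}
\iot\Big(\Phi\,(s(w^0)-s)(\varphi_\ww-\varphi_\oo)_t+\sum_\nu\lambda_\nu(s)k^0(\nabla p_\nu+b_\nu)\cdot\nabla\varphi_\nu\Big)\dd x\dd t=0
\end{equation}
for all $\varphi_\ww,\varphi_\oo\in C^1([0,T];V)$ vanishing at $t=T$. In case (a), both pressures belong to $L^2(H^1)$.
\end{theorem}

In both theorems, the solution has the continuity property of Proposition \ref{pcont} whenever $\psi$ satisfies the positivity condition stated there.

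\begin{remark}
We comment on the scope of the hypotheses.
\begin{itemize}
\item The condition $\int r\dd\psi<\infty$ says that the main hysteresis loop has finite area. Subject to it, Hypothesis \ref{hpsi} admits every integrable density, including compactly supported ones, which produce saturated zones. It admits every continuous reversible part, represented by a measure on $\{r=0\}$. It also admits play-type hysteresis with strictly increasing wetting and drying pressures $p_+(s)\ge p_-(s)$. There $\psi$ is carried by the curve $v\pm r=p_\pm(s)$, which meets each memory curve at most once.
\item If $u,\chi,\theta$ are deleted from the proof of Theorem \ref{t1}, one obtains existence for the Richards equation $G[p]_t=\dive(k(x,G[p])(\nabla p+b))$ for all these operators.
\item We do not prove uniqueness. In Theorem \ref{t1} the permeability cannot vanish, and $\kappa$ grows superlinearly as in \cite{gk}. The solutions of \cite{gk} are more regular than ours, so that result is not a special case of Theorem \ref{t1}.
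\end{itemize}
\end{remark}

Below, $C$ and $c$ are positive constants independent of the time step, and subsequences are not relabeled. Besides the inequalities of Korn and Poincar\'e, we use the following results.
\begin{itemize}
\item[(T1)] A coercive pseudomonotone operator on a separable reflexive space is surjective \cite[Chapter 2]{ro}.
\item[(T2)] Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact, and let $q<\infty$. A bounded subset of $L^q(0,T;X)$ which is equicontinuous in $L^q(0,T;Y)$ under time shifts is relatively compact in $L^q(0,T;B)$ \cite{si}.
\item[(T3)] Under Hypothesis \ref{h1}, $\|y\|_{W^{1,4}}\le C\|\dive(\BB\nas y)\|_{W^{-1,4}}$ for $y\in H^1_0(\Omega;\R^3)$; see \cite[Chapter 7]{gm} and \cite[Section 4]{gk}.
\item[(T4)] Let $X$ be $H^1(\Omega)$ or $V$. The orthogonal projection of $L^2(\Omega)^{N+1}$ onto $\{(\varphi,\nabla\varphi):\varphi\in X\}$ is bounded on $L^q$ for some $q>2$ \cite{gr}, and hence on $L^{q'}$ by duality.
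\end{itemize}

\section{Time discrete system}\label{disc}

\subsection{The scheme}

Let $\tau=T/n$ be small. We write $\dot f_j=(f_j-f_{j-1})/\tau$, and $f\on$ is the step function equal to $f_j$ on $((j-1)\tau,j\tau]$. The piecewise affine interpolant is $\hat f\on$. Let $p_j^*,\theta_j^*$ be the mean values of $p^*,\theta^*$ over the $j$-th time interval, and put
\[
e_j=s_j+\dive u_j,\quad \varrho_j=\chi_j+\rho^*(1-\chi_j),\quad k_j=k(\cdot,s_j,\chi_j,\theta_j),\quad \vartheta_j=\min\{\theta_j,\tau^{-1/2}\}.
\]
Let $P_j$ and $U_{P,j}$ be the values of $P[\nas\hat u\on]$ and $U_P[\nas\hat u\on]$ at time $j\tau$. Starting from the initial data, and with $w_j$ given by \eqref{play}, we require for all $\varphi\in H^1(\Omega)$ and $y\in H^1_0(\Omega;\R^3)$ that
\begin{gather}
\io\Big(\frac{\varrho_je_j-\varrho_{j-1}e_{j-1}}{\tau}\varphi+k_{j-1}(\nabla p_j+b)\cdot\nabla\varphi\Big)+\ipo\alpha(p_j-p_j^*)\varphi=0,\label{d1}\\
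\io\Big((\BB\nas\dot u_j+P_{j-1}):\nas y-\big(\varrho_{j-1}p_j+\beta(\vartheta_{j-1}-\theta_c)\big)\dive y\Big)=\io g\cdot y,\label{d2}\\
\gamma\dot\chi_j+\eta_j=F_j:=(1-\rho^*)(p_je_j-U_j)+L\Big(\frac{\vartheta_{j-1}}{\theta_c}-1\Big),\qquad\eta_j\in\partial I_{[0,1]}(\chi_j),\label{d3}\\
\io\Big(\frac{\CV(\theta_j)-\CV(\theta_{j-1})}{\tau}\varphi+\kappa(\theta_j)\nabla\theta_j\cdot\nabla\varphi\Big)+\ipo\omega(\theta_j-\theta_j^*)\varphi=\io\min\{R_j,M_j\}\varphi.\label{d4}
\end{gather}
The heat source is $R_j=\DD_j-\vartheta_{j-1}\big(\frac{L}{\theta_c}\dot\chi_j+\beta\dive\dot u_j\big)$, where
\begin{align*}
\DD_j={}&(\BB\nas\dot u_j+P_{j-1}):\nas\dot u_j-\dot U_{P,j}+k_{j-1}(\nabla p_j+b)\cdot(\nabla p_j+b)\\
&+\varrho_{j-1}(p_j\dot s_j-\dot U_j)+F_j\dot\chi_j .
\end{align*}
The number $M_j>0$ is chosen so large that $|(R_j-M_j)^+|_1\le\tau$.

By \eqref{pl} we have $\dot U_{P,j}\le P_{j-1}:\nas\dot u_j+C\tau|\nas\dot u_j|^2$. Using also $\eta_j\dot\chi_j\ge0$ and Lemma \ref{lst}\,(i) with $\phi=0$, we obtain for small $\tau$
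\begin{equation}\label{Dlow}
\DD_j\ge c\Big(|\nas\dot u_j|^2+|\nabla p_j+b|^2+\dot\chi_j^2+\int r|\dot w_j|\dd\psi\Big),\qquad |R_j-\DD_j|\le\tfrac12\DD_j+C_0\vartheta_{j-1}^2 .
\end{equation}
The difference quotient in \eqref{d1} equals $\varrho_{j-1}\dot e_j+\dot\varrho_je_j$. We use \eqref{d2} with $y=\dot u_j$ and the definition of $F_j$ to see that, for $\varphi=p_j+b\cdot x$, the left-hand side of \eqref{d1} is
\begin{equation}\label{mech}
\frac{\mathcal M_j-\mathcal M_{j-1}}{\tau}+\io R_j+\ipo\alpha(p_j-p_j^*)(p_j+b\cdot x),
\end{equation}
where
\[
\mathcal M_j=\io\big(\varrho_jU_j+U_{P,j}+L\chi_j-g\cdot u_j+\varrho_je_j\,b\cdot x\big)\ge c\|u_j\|_{H^1}^2-C .
\]

We now solve the scheme. For a given $p_j\in H^1(\Omega)$, equations \eqref{play}, \eqref{d2}, and \eqref{d3} determine $w_j$, $u_j$, and $\chi_j$ in turn, and the map $p_j\mapsto\varrho_je_j$ is continuous in $L^2(\Omega)$. Thus \eqref{d1} is a linear elliptic equation with a completely continuous perturbation. It is coercive in $p_j+b\cdot x$ by \eqref{Dlow}--\eqref{mech}, so it has a solution by (T1).

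After the Kirchhoff transformation, \eqref{d4} is a monotone elliptic problem with bounded data, and it has a bounded solution. Here $c_V$ and $\kappa$ are continued by constants to negative arguments. For small $\tau$, the function $z\mapsto\CV(z)-C_0\tau\min\{z,\tau^{-1/2}\}^2$ increases on $[0,\infty)$. Since $R_j\ge-C_0\vartheta_{j-1}^2$, comparison with constants gives by induction
\begin{equation}\label{pos}
\theta_j\ge\bar\theta\,(1-C_0\bar\theta\tau/c^\flat)^j\ge c>0 .
\end{equation}

\subsection{Estimates independent of $\tau$}

\textbf{Estimate 1.} The expression \eqref{mech} vanishes. Summing over $j$, we get for every $l\le n$
\[
c\|u_l\|_{H^1}^2+\tau\sum_{j\le l}\Big(\io R_j+\frac12\ipo\alpha p_j^2\Big)\le C .
\]
Together with \eqref{d4} for $\varphi=1$, this bounds $\theta\on$ in $L^\infty(L^1)$. Together with \eqref{Dlow}, it gives
\begin{equation}\label{est1}
\tau\sum_{j=1}^n\Big(\io(\DD_j+|R_j|)+\ipo\alpha p_j^2\Big)\le C\big(1+\|\theta\on\|^2_{L^2(\Omega_T)}\big).
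\end{equation}

\noindent\textbf{Estimate 2.} Following Boccardo and Gallou\"et \cite{bg}, we test \eqref{d4} by $1-(1+\theta_j)^{-\delta}$ with $0<\delta<a$. The test function is increasing in $\theta_j$ and has values in $[0,1]$. So the sums of the time differences and of the boundary terms are bounded below. Put $z_j=(1+\theta_j)^{1+(a-\delta)/2}$. By the $L^\infty(L^1)$ bound, $z_j\le C$ on half of $\Omega$. Poincar\'e's inequality and \eqref{est1} therefore yield
\[
\|z\on\|_{L^2(H^1)}^2\le C_\delta\big(1+\|\theta\on\|^2_{L^2(\Omega_T)}\big).
\]
Since $a>\delta$, the last term is absorbed on the left. Thus $z\on$ and $\theta\on$ are bounded in $L^2(H^1)$.

The inequality $\io z_j^2\theta_j^{2/3}\le|z_j|_6^2|\theta_j|_1^{2/3}$ shows that $\theta\on$ is bounded in $L^q(\Omega_T)$ for every $q<8/3+a$. Moreover,
\[
|\kappa(\theta_j)\nabla\theta_j|\le C(1+\theta_j)^{(2+a+\delta)/2}|\nabla z_j| .
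\]
Taking $\delta<2/3$, we see that the heat flux is bounded in $L^q(\Omega_T)$ for some $q>1$.

Now $\CV(\theta\on)$ is bounded in $L^1(W^{1,1})$, and by \eqref{d4} it has bounded variation in time with values in $C^1(\overline\Omega)^*$. By (T2) there is a function $\theta$ such that
\begin{equation}\label{thconv}
\theta\on\to\theta\ \text{ a.e.\ and in }L^2(\Omega_T),\qquad \vartheta\on(\cdot-\tau)\to\theta\ \text{ in }L^2(\Omega_T).
\end{equation}

\noindent\textbf{Estimate 3.} The right-hand side of \eqref{est1} is now bounded, so $p\on$ is bounded in $L^2(H^1)$. From \eqref{d2}, \eqref{pl}, and (T3) we obtain
\[
\|\dot u_j\|_{W^{1,4}}\le C\Big(1+|p_j|_4+|\theta_{j-1}|_4+\tau\sum_{i<j}\|\dot u_i\|_{W^{1,4}}\Big).
\]
Gronwall's lemma, \eqref{Dlow}, and \eqref{d3} give
\begin{equation}\label{est3}
\begin{aligned}
\|p\on\|_{L^2(H^1)}&+\|\dot u\on\|_{L^2(W^{1,4})}+\|e\on\|_{L^\infty(L^4)}+\|\dot\chi\on\|_{L^2(\Omega_T)}\\
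&+\|\eta\on\|_{L^2(\Omega_T)}+\io\int r\Var_tw\on\dd\psi\dd x\le C .
\end{aligned}
\end{equation}

\section{Time shift estimates}\label{shift}

In this section we verify the assumptions \eqref{crit} of the compactness criterion.

\subsection{Preliminaries}\label{prel}

We continue the discrete states by their initial values for $j\le0$, with $p_j=p^0$ and $\eta_j=0$, and by their final values for $j>n$. For $1\le m\le n$ and a family $X_{ij}$, put
\begin{equation}\label{avg}
\av{X_{ij}}=\frac\tau m\sum_{j=1}^n\ \sum_{i=j-m}^{j-1}X_{ij}
=\frac\tau m\sum_{i=1-m}^{n-1}\ \sum_{j=\max\{i,0\}+1}^{\min\{i+m,n\}}X_{ij}.
\end{equation}
For a quantity $X$ depending on $n$ and $m$, we write
\[
\Lim X=\limsup_{h\to0}\,\limsup_{n\to\infty}\,\max_{|m\tau-h|\le\tau}X .
\]
Since we deal with step functions, $\EE_K\on(h)$ is affine in $h$ between consecutive multiples of $\tau$. It therefore suffices to estimate it for $h=m\tau$.

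The following lemma removes concentrations of the gradient. It is a time-dependent form of the decomposition lemma of Fonseca, M\"uller, and Pedregal \cite{fmp}.

\begin{lemma}\label{ldec}
Let $X$ be $H^1(\Omega)$ or $V$, and let the step functions $f\on$ be bounded in $L^2(0,T;X)$. Along a subsequence, there exist $X$-valued step functions $\tilde f\on$ on the same grids such that $|\tilde f\on|^2+|\nabla\tilde f\on|^2$ is equi-integrable on $\Omega_T$ and $\tilde f\on-f\on\to0$ in $L^q(W^{1,q})$ for all $q<2$.
\end{lemma}

\begin{proof}
Put $Y\on=(f\on,\nabla f\on)$. Along a subsequence, the limits
\[
a_l=\lim_{n\to\infty}\iint_{\{|Y\on|\le l\}}|Y\on|^2
\]
exist for all integers $l$. They increase to a finite limit $a_\infty$. Choose $l_n\to\infty$ so slowly that $Z\on=Y\on1_{\{|Y\on|\le l_n\}}$ satisfies $\iint|Z\on|^2\to a_\infty$. Then $\iint_{\{|Z\on|>l\}}|Z\on|^2\to a_\infty-a_l$, so $|Z\on|^2$ is equi-integrable. Also $Z\on-Y\on\to0$ in $L^q$ for $q<2$.

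Let $(\tilde f\on,\nabla\tilde f\on)$ be the projection of $Z\on$ from (T4), taken at each time. The projection leaves $Y\on$ fixed. This gives the convergence for one exponent, and the bound in $L^2$ extends it to all $q<2$. Finally, split $Z\on$ into a uniformly bounded part and a part that is uniformly small in $L^2$. Their projections are bounded in some $L^q$ with $q>2$ and small in $L^2$, respectively. This gives the equi-integrability.
\end{proof}

\subsection{Comparison with an earlier pressure}

Let $\pi=(p,\eta)\in H^1(\Omega)\times L^2(\Omega)$. Denote by $y_j(p)$ the solution $\dot u_j$ of \eqref{d2} with $p_j$ replaced by $p$, and put $F_j(p)=F_j+(1-\rho^*)e_j(p-p_j)$. We define the affine map
\[
\JJ_j\pi=\Big(k_{j-1}^{1/2}(\nabla p+b),\ \alpha^{1/2}(p-p_j^*),\ \BB^{1/2}\nas y_j(p),\ \gamma^{-1/2}(F_j(p)-\eta)\Big).
\]
It takes values in a product $H$ of $L^2$ spaces, the second factor being $L^2(\partial\Omega)$. We denote the norm of $H$ by $\|\cdot\|$. By \eqref{est3},
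\begin{equation}\label{Jb}
\|\JJ_j\pi\|\le C\big(\|p\|_{H^1}+|\eta|_2+A_j\big),\qquad A_j=1+\|p_j^*\|_{L^2(\partial\Omega)}+|\vartheta_{j-1}|_2+|U_j|_2 .
\end{equation}
The functions $(A\on)^2$ are equi-integrable on $(0,T)$, by \eqref{thconv} and the sublinear growth of $\Upsilon$.

Put $\pi_j=(p_j,\eta_j)$, and let $\tilde\pi=(\tilde p,\tilde\eta)$ be arbitrary. By the symmetry of $\BB$,
\[
\io\BB\nas\dot u_j:\nas\big(\dot u_j-y_j(\tilde p)\big)=\io\varrho_{j-1}(p_j-\tilde p)\dive\dot u_j .
\]
Hence \eqref{d3} and \eqref{d1} with $\varphi=p_j-\tilde p$ give
\[
(\JJ_j\pi_j,\JJ_j\pi_j-\JJ_j\tilde\pi)_H=-\io\big(\varrho_{j-1}\dot s_j(p_j-\tilde p)+\dot\chi_j(\eta_j-\tilde\eta)\big).
\]
Equivalently,
\begin{equation}\label{ident}
2\io\big(\varrho_{j-1}\dot s_j(p_j-\tilde p)+\dot\chi_j(\eta_j-\tilde\eta)\big)+\|\JJ_j\pi_j-\JJ_j\tilde\pi\|^2=\|\JJ_j\tilde\pi\|^2-\|\JJ_j\pi_j\|^2 .
\end{equation}

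We take a sequence $\tilde\pi_i$, use $\tilde\pi=\tilde\pi_i$ for $i<j\le i+m$, and abbreviate $E_{ij}=E(\tilde p_i;w_i,w_j)$. Lemma \ref{lst} and summation by parts give
\begin{align*}
\tau\sum_{j=i+1}^{i+m}\varrho_{j-1}\dot s_j(p_j-\tilde p_i)&\ge\varrho_{i+m}E_{i,i+m}-\tau\sum_{j=i+1}^{i+m}\dot\varrho_jE_{ij}\\
&\ge\rho^*E_\R(p_i;w_i,w_{i+m})-|\tilde p_i-p_i|-\tau\sum_{j=i+1}^{i+m}|\dot\chi_jE_{ij}| .
\end{align*}
Since $\eta_j\dot\chi_j\ge0$ and $\eta_i(\chi_{i+m}-\chi_i)\le0$, we also have
\[
\tau\sum_{j=i+1}^{i+m}\dot\chi_j(\eta_j-\tilde\eta_i)\ge-|\tilde\eta_i-\eta_i| .
\]
Applying the average \eqref{avg} to \eqref{ident}, we arrive at the basic inequality
\begin{equation}\label{key}
\begin{aligned}
&\frac{2\rho^*}{m\tau}\,\EE_\R\on(m\tau)+\av{\|\JJ_j\pi_j-\JJ_j\tilde\pi_i\|^2}\\
&\qquad\le\av{\|\JJ_j\tilde\pi_i\|^2-\|\JJ_j\pi_j\|^2}+2\av{|\dot\chi_jE_{ij}|_1}+\frac2m\sum_{i=1-m}^{n-1}|\tilde\pi_i-\pi_i|_1 .
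\end{aligned}
\end{equation}
We use it twice.

\subsection{Equicontinuity of the memory}

First choose $\tilde\pi_i=\pi_i$ for $i\ge1$ and $\tilde\pi_i=0$ for $i\le0$. Then $|E_{ij}|\le C(1+|p_i|+|p_j|)$. By \eqref{est3} and \eqref{Jb}, the right-hand side of \eqref{key} is bounded independently of $m$ and $n$. Hence $\EE_\R\on(h)\le Ch$, and Lemma \ref{lst}\,(iii) yields, for $h\le T$ and all $\delta>0$,
\begin{equation}\label{weq}
\int_\R\io\int|w\on(t+h)-w\on(t)|\dd\psi\dd x\dd t\le C\Big(\varpi(\delta)+\frac h\delta\Big).
\end{equation}

\subsection{The improved estimate}\label{impr}

Fix $\delta>0$. For $i\le0$, let $\tilde\pi_i=(p^\delta,0)$, where $p^\delta$ is smooth and $|p^\delta-p^0|_1\le\delta$. For $i\ge1$, let $\tilde p_i$ be given by Lemma \ref{ldec} applied to $p\on$, and put
\[
\tilde\eta_i=\eta_i+(1-\rho^*)e_i(\tilde p_i-p_i).
\]
Then $\tilde\pi\on-\pi\on\to0$ in $L^1(\Omega_T)$. So the last term of \eqref{key} has $\Lim$ at most $2\delta$.

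Next, $|E_{ij}|\le d(w_i,w_j)+|\tilde p_i||s_j-s_i|$. By \eqref{weq}, \eqref{dconv}, and the equi-integrability of $|\tilde p\on|^2$, we have $\Lim\av{|E_{ij}|_2^2}=0$. Thus the second term on the right of \eqref{key} has $\Lim$ zero.

For the first term we put $\JJ_i=0$ if $i\le0$, and we prove that
\begin{gather}
\Lim\av{\|\JJ_j\tilde\pi_i-\JJ_i\tilde\pi_i\|^2}=0,\label{A}\\
\limsup_{n\to\infty}\ \tau\sum_{i=1}^n\big(\|\JJ_i\tilde\pi_i\|^2-\|\JJ_i\pi_i\|^2\big)\le0 .\label{B}
\end{gather}

In \eqref{A}, the pairs with $i\le0$ have $j\le m$. They are negligible by \eqref{Jb} and the equi-integrability of $(A\on)^2$. For $i\ge1$, the norm in \eqref{A} is at most a constant times
\begin{align*}
&\big|(k_{j-1}^{1/2}-k_{i-1}^{1/2})(\nabla\tilde p_i+b)\big|_2+\big|(|\chi_{j-1}-\chi_{i-1}|+|s_j-s_i|)\,\tilde p_i\big|_2\\
&\quad+|\tilde p_i|_4|\nabla(u_j-u_i)|_4+|P_{j-1}-P_{i-1}|_2\\
&\quad+|U_j-U_i|_2+|\vartheta_{j-1}-\vartheta_{i-1}|_2+\|p_j^*-p_i^*\|_{L^2(\partial\Omega)} .
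\end{align*}
In the first line, the differences are bounded. By \eqref{weq}, \eqref{pos}, \eqref{thconv}, and \eqref{est3}, they tend to zero in measure with respect to $x$ and the average \eqref{avg}. The factors multiplying them have equi-integrable squares, so the products tend to zero in the mean square. The second line is at most $C(m\tau)^{1/2}(1+|\tilde p_i|_4)$ by \eqref{est3} and \eqref{pl}. The third line is handled by \eqref{dconv}, \eqref{thconv}, and the continuity of translations in $L^2$. This proves \eqref{A}.

In \eqref{B}, the fourth components of $\JJ_i\tilde\pi_i$ and $\JJ_i\pi_i$ coincide by the choice of $\tilde\eta_i$. For the other components we use $\|X\|^2-\|Y\|^2\le2(X,X-Y)$. With $f\on=\tilde p\on-p\on$, the sum in \eqref{B} is then at most a constant times
\[
\iot|\nabla\tilde p\on+b|\,|\nabla f\on|+\int_0^T\big(\|\tilde p\on\|_{H^1}+A\on\big)\big(|f\on|_2+\|f\on\|_{L^2(\partial\Omega)}\big)\dd t .
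\]
In each integral the first factor has equi-integrable square. The second factor is bounded in $L^2$, and it tends to zero in measure by Lemma \ref{ldec} and the Sobolev and trace embeddings. Hence both integrals tend to zero, and \eqref{B} follows.

The average \eqref{avg} satisfies
\[
\av{\|\JJ_j\pi_j\|^2}=\tau\sum_{j=1}^n\|\JJ_j\pi_j\|^2,\qquad\av{\|\JJ_i\tilde\pi_i\|^2}\le\tau\sum_{i=1}^n\|\JJ_i\tilde\pi_i\|^2 .
\]
By \eqref{A} and \eqref{B}, the right-hand side of \eqref{key} therefore has $\Lim$ at most $2\delta$. Since $\delta$ is arbitrary, we obtain
\begin{equation}\label{Ezero}
\lim_{h\to0}\limsup_{n\to\infty}\frac1h\,\EE_\R\on(h)=0 .
\end{equation}

The second term on the left of \eqref{key} gives compactness of the pressure and the velocity. Put $\tilde y_i=y_i(\tilde p_i)$ for $i\ge1$ and $\tilde y_i=0$ otherwise. By \eqref{A} and the inequalities of Poincar\'e and Korn,
\[
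\Lim\av{\|p_j-\tilde p_i\|_{H^1}^2+\|\dot u_j-\tilde y_i\|_{H^1}^2}\le C\delta .
\]
Fix a sufficiently small $h$ and take $|m\tau-h|\le\tau$. By Jensen's inequality, for all large $n$ the pair $(p\on,\dot u\on)$ is within $C\delta^{1/2}$ in $L^2(H^1)$ of the step function with values
\[
\frac1m\sum_{i=j-m}^{j-1}(\tilde p_i,\tilde y_i).
\]
These step functions are bounded in $BV(0,T;H^1)$ uniformly in $n$. Since $\delta$ is arbitrary, we conclude that
\begin{equation}\label{equi}
p\on\text{ and }\dot u\on\text{, extended by zero, are equicontinuous in }L^2(\R;H^1)\text{ under time shifts.}
\end{equation}

\section{Passage to the limit as $\tau\to0$}\label{lim}

\subsection{Pressure and saturation}

By \eqref{est3}, \eqref{equi}, and (T2), $p\on\to p$ strongly in $L^2(L^4)$ and in $L^2(\partial\Omega\times(0,T))$, and weakly in $L^2(H^1)$. Likewise, $\dot u\on$ converges strongly in $L^2(L^{12})$. In view of \eqref{Ezero}, Theorem \ref{tc} and Proposition \ref{pcont} apply. With \eqref{dconv} we obtain
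\begin{equation}\label{wconv}
w\on\to w=W[p],\qquad s\on\to s=G[p],\quad U\on\to U=U_G[p]\ \text{ in }L^2(\Omega_T).
\end{equation}

\subsection{Phase parameter and displacement}

The equations for $\chi$ and $u$ are coupled through the unbounded coefficient $p$. We compensate for this with a weight, a device reminiscent of \cite{bj}. For $\lambda>0$ put
\[
\zeta(x,t)=\exp\Big(-\lambda\int_0^t(1+p^2(x,t'))\dd t'\Big).
\]
Then $0<\zeta\le1$ a.e., and $\nabla\zeta\in L^\infty(L^{3/2})$ because $p\in L^2(H^1)$.

For two indices $n,l$ let
\[
X=\hat\chi\on-\hat\chi^{(l)},\qquad y=\dot u\on-\dot u^{(l)},\qquad Y=\int_0^t|\nas y|\dd t' .
\]
By $o(1)$ we denote numbers, or functions in $L^1(\Omega_T)$, that tend to zero as $n,l\to\infty$. By \eqref{est3}, replacing step functions or delayed values of $\chi$, $u$, $P$ by the corresponding interpolants only produces such terms.

From \eqref{d3}, the monotonicity of $\partial I_{[0,1]}$, \eqref{thconv}, and \eqref{wconv} we get $XX_t\le C|p|Y|X|+o(1)$. Consequently,
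\begin{equation}\label{w1}
(X^2+Y^2)_t\le|\nas y|^2+C_1(1+p^2)(X^2+Y^2)+o(1).
\end{equation}
The difference of the total stresses in \eqref{d2} is divergence free and bounded in $L^2(L^4)$. By \eqref{pl}, it has the form $\BB\nas y+S$ with $|S|^2\le C(Y^2+p^2X^2)+o(1)$. We test it by $\zeta y\in L^2(W^{1,4/3}_0)$. The term containing $\nabla\zeta$ is at most
\[
C\|\nabla\zeta\|_{L^\infty(L^{3/2})}\|y\|_{L^2(L^{12})}=o(1).
\]
Hence
\begin{equation}\label{w2}
\iot\zeta|\nas y|^2\le C_2\iot\zeta(1+p^2)(X^2+Y^2)+o(1).
\end{equation}
The constants $C_1,C_2$ do not depend on $\lambda$, and we choose $\lambda=C_1+C_2+1$. We multiply \eqref{w1} by $\zeta$ and integrate, using $X=Y=0$ at $t=0$. This shows that the integral on the right of \eqref{w2} tends to zero, and then so does the one on the left.

Thus $\chi\on$ and $\nas\dot u\on$ converge in measure. By the bound in $L^2(L^4)$, $\nas\dot u\on$ converges in $L^1(L^2)$. By \eqref{equi}, the functions $t\mapsto|\nas\dot u\on(t)|_2^2$ are equi-integrable. We conclude that
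\[
\chi\on\to\chi,\qquad\nas\dot u\on\to\nas u_t,\qquad P\on(\cdot-\tau)\to P[\nas u]\qquad\text{in }L^2(\Omega_T).
\]
It follows that $k\on(\cdot-\tau)\to k(\cdot,s,\chi,\theta)$ in measure. Since $e\on$ is bounded in $L^\infty(L^4)$ and $p\in L^2(L^6)$, the functions $F\on$ converge in $L^2(\Omega_T)$ to the right-hand side $F$ of \eqref{e4}. We can now pass to the limit in \eqref{d1}--\eqref{d3} and obtain \eqref{e1}, \eqref{e2}, and \eqref{e4}. In particular, $F\chi_t=\gamma\chi_t^2$ a.e.

\subsection{The pressure gradient}

By \eqref{d1} and \eqref{est3}, the functions $B\on=\varrho\on(\cdot-\tau)\,\dot s\on$ are bounded in the dual of $L^2(H^1)$. They converge weakly to $\varrho s_t:=(\varrho s)_t-\varrho_ts$. Since $B\on$ is the difference quotient of $\varrho\on s\on$ minus $\dot\varrho\on s\on$, we also have
\begin{equation}\label{Bn}
\Big|\iot B\on\varphi\Big|\le C\|\varphi\|_{H^1(0,T;L^2(\Omega))} .
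\end{equation}
Let $S_hf(t)=h^{-1}\int_{(t-h)^+}^tf\dd t'$. We write
\[
p\on-p=(p\on-S_hp\on)+S_h(p\on-p)+(S_hp-p).
\]
By \eqref{equi}, the first and the last term are uniformly small in $L^2(H^1)$ for small $h$. For fixed $h$, the middle term tends to zero in the norm appearing in \eqref{Bn}. Hence $\iot B\on(p\on-p)\to0$. Testing \eqref{d1} by $p\on-p$ now gives
\[
\iot k\on(\cdot-\tau)(\nabla p\on+b)\cdot\nabla(p\on-p)\to0 ,
\]
and therefore $p\on\to p$ strongly in $L^2(H^1)$.

\subsection{The energy balance}

Let $\varphi\in C^1(\overline{\Omega_T})$ vanish near $t=T$. The left-hand side of \eqref{d4} converges by Estimate 2, and the cut-off at $M_j$ produces an error of order $\tau$. By the convergences above and \eqref{pl}, all terms of $R\on$ except the capillary dissipation converge to their counterparts in \eqref{e3}. For the remaining term we obtain
\[
\iot\varrho\on(\cdot-\tau)\big(p\on\dot s\on-\dot U\on\big)\varphi\ \to\ \mathcal H(\varphi),
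\]
where
\[
\mathcal H(\varphi)=\int_0^T\langle\varrho s_t,p\varphi\rangle\dd t+\iot U(\varrho\varphi)_t+\io U(w^0)\,(\varrho\varphi)(0).
\]

It remains to show that $\mathcal H=\varrho\,|D_G[p]_t|$. Put $\Delta_hf=f(\cdot+h)-f$. By the definition of $E$,
\begin{equation}\label{dis}
p\,\Delta_hs-\Delta_hU=\int r|\Delta_hw|\dd\psi-E\big(p;w,w(\cdot+h)\big).
\end{equation}
By \eqref{Ezero} and Fatou's lemma, the integral of the nonnegative function $E(p;w,w(\cdot+h))$ over $\Omega\times(-h,T-h)$ is $o(h)$. Consider first the negative times. Lemma \ref{lst}\,(iii) and \eqref{dis} show that $w(t)\to w^0$ and $U(t)\to U(w^0)$ in $L^1$, in the sense of mean values over $t\in(0,h)$.

Now multiply \eqref{dis} by $\varrho\varphi/h$ and integrate over $\Omega_T$. We use the identity $\varrho\Delta_hs=\Delta_h(\varrho s)-s(\cdot+h)\Delta_h\varrho$, and we move the difference from $U$ to $\varrho\varphi$. The left-hand side then tends to $\mathcal H(\varphi)$ as $h\to0$. For a.e.\ $x$, the function $\varrho(x,\cdot)$ is continuous. By dominated convergence, with majorant $Cr\Var_tw$, the right-hand side tends to
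\[
\io\int r\int_{(0,T)}\varrho\varphi\,|\mathrm{d}w|\dd\psi\dd x .
\]
This is the required identity, and Theorem \ref{t1} is proved.\qed

\section{Two-phase flow}\label{two}

\subsection{Discretization and energy estimate}

Put $k_{\nu,j}=(\lambda_\nu(s_j)+\tau)k^0$, $p^*_{\nu,j}=p_\nu^*(\cdot,\max\{j,0\}\tau)$, and $p_j^*=p_{\ww,j}^*-p_{\oo,j}^*$. We look for $\pi_j=(p_{\ww,j}-p^*_{\ww,j},\,p_{\oo,j}-p^*_{\oo,j})\in V^2$ such that
\begin{equation}\label{t1d}
\io\Big(\Phi\dot s_j(\varphi_\ww-\varphi_\oo)+\sum_\nu k_{\nu,j}(\nabla p_{\nu,j}+b_\nu)\cdot\nabla\varphi_\nu\Big)=0\qquad\text{for all }\varphi_\ww,\varphi_\oo\in V .
\end{equation}
Here $w_j$ is given by \eqref{play} with $p_j=p_{\ww,j}-p_{\oo,j}$. The saturation $s_j$ is a bounded continuous function of $p_j$, and the coefficients are uniformly elliptic for fixed $\tau$. So a solution exists by (T1).

For $\pi\in V^2$ we now define
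\[
\JJ_j\pi=\Big(k_{\nu,j}^{1/2}\big(\nabla(\pi_\nu+p^*_{\nu,j})+b_\nu\big)\Big)_{\nu=\ww,\oo}\in L^2(\Omega)^{2N}.
\]
Testing \eqref{t1d} by $\pi_j-\tilde\pi$ with $\tilde\pi\in V^2$ gives the counterpart of \eqref{ident},
\begin{equation}\label{ident2}
2\io\Phi\dot s_j\big(p_j-p_j^*-\tilde\pi_\ww+\tilde\pi_\oo\big)+\|\JJ_j\pi_j-\JJ_j\tilde\pi\|^2=\|\JJ_j\tilde\pi\|^2-\|\JJ_j\pi_j\|^2 .
\end{equation}
We take $\tilde\pi=0$ and sum over $j$. The sum $\tau\sum_j\dot s_jp_j^*$ is bounded, by summation by parts. Lemma \ref{lst}\,(i) with $\phi=0$ then yields
\begin{equation}\label{ten}
\tau\sum_{j=1}^n\|\JJ_j\pi_j\|^2+\io\int r\Var_tw\on\dd\psi\dd x\le C .
\end{equation}

\subsection{Truncated pressures}

In case (b), let $K=[c,d]\subset\OO$ be nondegenerate and contain $0$ and the range of $p^*$. We define $p_{\nu,j}^K$ by \eqref{pK} and put $\pi_j^K=(p_{\nu,j}^K-p_{\nu,j}^*)_\nu\in V^2$.

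Where $p_j\ge c$, we have $s_j\ge\psi\{v+r<c\}>0$. Where $p_j\le d$, we have $1-s_j\ge\psi\{v-r>d\}>0$. The gradient $\nabla p_{\ww,j}^K$ equals $\nabla p_{\ww,j}$ on $\{p_j\ge c\}$ and $\nabla p_{\oo,j}$ on $\{p_j<c\}$, and the situation is symmetric for $\nabla p_{\oo,j}^K$. By \eqref{ten}, the step functions with values $\pi_j^K$ are therefore bounded in $L^2(0,T;V^2)$ for each fixed $K$.

On $\{p_j<c\}$ we have $s_j\le\psi\{v-r<c\}$, which tends to zero as $c\downarrow\inf\OO$. On this set $\lambda_\ww(s_j)$ is thus uniformly small, while $\lambda_\oo(s_j)$ is bounded below independently of $K$. The roles are reversed on $\{p_j>d\}$. Elsewhere $\JJ_j\pi_j^K=\JJ_j\pi_j$. Hence \eqref{ten} gives
\begin{equation}\label{epsK}
\limsup_{n\to\infty}\ \tau\sum_{j=1}^n\big(\|\JJ_j\pi_j^K\|^2-\|\JJ_j\pi_j\|^2\big)\le\epsilon_K,\qquad\io U^K(w^0)\le\epsilon_K ,
\end{equation}
where $\epsilon_K\to0$ as $K\uparrow\OO$. The second inequality holds by dominated convergence, since $\xi^0$ is bounded.

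In case (a) we simply put $K=\R$, $\pi_j^K=\pi_j$, $U^K=0$, and $\epsilon_K=0$.

\subsection{Time shift estimates}

We use the conventions of Subsection \ref{prel}. For a sequence $\tilde\pi_i\in V^2$ put $\phi_i=p_i^*+\tilde\pi_{\ww,i}-\tilde\pi_{\oo,i}$. By Lemma \ref{lst},
\[
\tau\sum_{j=i+1}^{i+m}\dot s_j(p_j-\phi_i)\ge E_K(p_i;w_i,w_{i+m})+U^K(w_{i+m})-U^K(w_i)-|\phi_i-Q_Kp_i| .
\]
The terms with $U^K$ telescope in $i$, and their sum is at least $-mU^K(w^0)$. Summation by parts gives
\[
\Big|\tau\sum_{j=i+1}^{i+m}\dot s_j(p_j^*-p_i^*)\Big|\le C\tau\sum_{j=i+1}^{i+m}|s_{i+m}-s_{j-1}| .
\]
Averaging \eqref{ident2} with $\tilde\pi=\tilde\pi_i$, we obtain, with $C$ independent of $K$,
\begin{equation}\label{key2}
\begin{aligned}
&\frac{\EE_K\on(m\tau)}{Cm\tau}+\av{\|\JJ_j\pi_j-\JJ_j\tilde\pi_i\|^2}\le\av{\|\JJ_j\tilde\pi_i\|^2-\|\JJ_j\pi_j\|^2}+C\epsilon_K\\
&\qquad+\frac Cm\sum_{i=1-m}^{n-1}|\phi_i-Q_Kp_i|_1+C\sup_{0\le\sigma\le m\tau}\|s\on(\cdot+\sigma)-s\on\|_{L^1(\Omega\times\R)} .
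\end{aligned}
\end{equation}

First take $\tilde\pi_i=\pi_i^K$ for $i\ge1$ and $\tilde\pi_i=0$ otherwise. Then $\EE_K\on(h)\le C_Kh$. By Lemma \ref{lst}\,(iii) with $K\uparrow\OO$, the left-hand side of \eqref{weq} tends to zero as $h\to0$, uniformly in $n$. In particular, the last term of \eqref{key2} has $\Lim$ zero.

Next fix $K$ and $\delta>0$. For $i\ge1$, let $\tilde\pi_i$ be given by Lemma \ref{ldec} applied to $\pi_i^K$. For $i\le0$, let $\tilde\pi_i=(f,0)$, where $f\in C_c^\infty(\Omega)$ and $|p_0^*+f-Q_Kp^0|_1\le\delta$.

The differences $k_{\nu,j}^{1/2}-k_{\nu,i}^{1/2}$ are bounded and tend to zero in measure by the first step, and $|\nabla\tilde\pi\on|^2$ is equi-integrable. So \eqref{A} holds as in Subsection \ref{impr}. The difference of the gradients of $\tilde\pi_i$ and $\pi_i^K$ is bounded in $L^2(\Omega_T)$ and tends to zero in measure. So \eqref{B} holds with $\pi_i^K$ in place of $\pi_i$. Together with \eqref{epsK}, this shows that the right-hand side of \eqref{key2} has $\Lim$ at most $C(\epsilon_K+\delta)$.

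We do this for a sequence $K\uparrow\OO$ and pass to a diagonal subsequence. Since $E_K$ increases with $K$, the second condition in \eqref{crit} follows for every compact $K\subset\OO$.

We turn to the first condition in \eqref{crit}. In case (a), the second term on the left of \eqref{key2} controls $\av{\|\pi_j-\tilde\pi_i\|_{V^2}^2}$. As in \eqref{equi}, $\pi\on$ is equicontinuous under time shifts, and $p\on$ converges in $L^2(\Omega_T)$ by (T2).

In case (b), suppose that $|Q_Kp_j-Q_Kp_i|\ge\delta$. Then one of finitely many fixed subintervals of $K$ lies strictly between $p_i$ and $p_j$, and $w_j\ne w_i$ for all relays over that subinterval. By Hypothesis \ref{h2}\,(b), $\int|w_j-w_i|\dd\psi$ is bounded below by a positive number depending only on $K$ and $\delta$. Hence $Q_Kp\on$ is equicontinuous in $L^2(\Omega_T)$ under time shifts. It is also bounded in $L^2(H^1)$. By (T2) and a diagonal argument, there is $p:\Omega_T\to\overline\OO$ with $Q_Kp\on\to Q_Kp$ in $L^2(\Omega_T)$ for all $K$.

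\subsection{Conclusion}

By Theorem \ref{tc}, $s\on\to s=G[p]$ in $L^1(\Omega_T)$, and Proposition \ref{pcont} applies by \eqref{ten}. In case (a), the pressures converge weakly in $L^2(H^1)$, and \eqref{tpw} follows from \eqref{t1d}.

In case (b), $\bar p\on=\max\{p_\ww\on,p_\oo\on\}$ converges weakly in $L^2(H^1)$ to some $\bar p$. The truncated pressures therefore converge weakly in $L^2(H^1)$ to the functions \eqref{pK}, which inherit the boundary values. By \eqref{ten}, the functions $(k_\ww\on)^{1/2}(\nabla p_\ww\on+b_\ww)$ have a weak limit $J$ in $L^2(\Omega_T)$. The water flux term in \eqref{t1d} then converges weakly to $(\lambda_\ww(s)k^0)^{1/2}J$.

Let $K=[c,d]$. The part of $\{p>c\}$ on which $p\on<c$ has measure tending to zero. Outside that part, $\nabla p_\ww\on$ agrees with the gradient of the truncated pressure. Hence
\[
J=(\lambda_\ww(s)k^0)^{1/2}(\nabla p_\ww^K+b_\ww)\qquad\text{on }\{p>c\}.
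\]
On the remaining set $\{p=\inf\OO\}$, compatibility gives $s=0$, so the flux vanishes there. The oil flux is identified in the same way. Passing to the limit in \eqref{t1d}, we obtain \eqref{tpw}, and Theorem \ref{t2} is proved.\qed

\end{document}
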